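# Tight approximation thresholds for FIFO routing games over time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study atomic routing games over time with FIFO queues, $n$ agents and vertex set $V$. Ismaili showed that best responses are NP-hard to approximate within $n^{1/7-\varepsilon}$ or $|V|^{1/6-\varepsilon}$, and that existence of a pure Nash equilibrium is $\Sigma_2^P$-complete. We strengthen both theorems and give matching algorithms.

Unless P = NP, the best polynomial-time ratio for best responses is $\Theta(n|V|)$ in general and $(\frac12+o(1))n$ when delays are positive. Both lower bounds hold with a single source and a single sink.

Every game has an $n$-approximate pure equilibrium, computable in polynomial time. However, it is $\Sigma_2^P$-hard to distinguish games with an exact equilibrium from games with no $(n-n^\varepsilon)$-approximate one.

## 1. Model and results

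### 1.1 The model

We use the model of Werth, Holzhauser and Krumke [10], as formulated by Ismaili [4]. A game has a digraph $G=(V,E)$ without parallel edges, integer capacities $c_e\ge1$ and integer delays $d_e\ge0$. There are $n$ agents with a strict priority order $\succ$. Agent $i$ chooses a simple path $\pi_i$ from its source $s_i$ to its sink $t_i\neq s_i$. We assume such a path exists.

Every agent *arrives* at its first edge at time 0. An agent that *enters* $e$ at time $\tau$ reaches the head of $e$, and arrives at its next edge, at time $\tau+d_e$. The users of $e$ are ordered by arrival time, with ties broken by priority. If their arrival times in this order are $A_1\le A_2\le\cdots$, they enter at times

$$B_r=A_r\quad(r\le c_e),\qquad B_r=\max\{A_r,\;B_{r-c_e}+1\}\quad(r>c_e).\tag{1}$$

The cost $C_i(\pi)$ is the time at which $i$ reaches $t_i$.

The schedule is computed in polynomial time by processing arrivals by increasing time and, within a time step, by decreasing priority. Each entering time depends only on arrivals already processed, and it creates at most one new arrival, of the same agent and at no earlier time.

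Rule (1) is the verbal definition in [4, §2]. The pseudocode in [4], read literally, can admit more than $c_e$ agents in one step when they come over zero-delay edges. We follow the verbal definition. For positive delays the two agree.

A path $\pi_i$ is an **$\alpha$-best response** to $\pi_{-i}$ if $C_i(\pi_i,\pi_{-i})\le\alpha\,C_i(P,\pi_{-i})$ for every path $P$ of agent $i$. A profile is an **$\alpha$-equilibrium** if every agent plays an $\alpha$-best response. A 1-equilibrium is a pure Nash equilibrium (PNE).

A game is **symmetric** if all agents have the same source and the same sink. A **unit game** is an acyclic game in which all capacities and all delays equal 1.

### 1.2 Previous results

Werth et al. [10] showed that a PNE need not exist, that deciding existence is NP-hard, and that a PNE of a symmetric game can be computed efficiently. Ismaili [4] proved that:

- approximating a best response within $|V|^{1/6-\varepsilon}$ or $n^{1/7-\varepsilon}$ is NP-hard (Theorem 5 there);
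- deciding whether a PNE exists is $\Sigma_2^P$-complete (Theorem 7 there).

Ismaili [5] later studied a sequential version of the game. There, the cost that an agent can guarantee against adaptive opponents is PSPACE-hard to approximate within $n^{1-\varepsilon}$ or any polynomial in $|V|$. That is a different problem, but [5] also reduces 3SAT to the best-response problem on unit edges. I therefore treat these two stronger factors as the benchmark for best responses and claim no novelty for them. The reductions in [4, 5] use many sources and sinks.

In a related model with edge speeds, Hoefer et al. [3] proved that exact best responses are NP-hard even in symmetric games. Sering, Vargas Koch and Ziemke [8] obtain approximate equilibria in a different regime, where packet size and time step tend to zero. Recent work on the model concerns the price of anarchy [7]. I know of no earlier tight threshold for best responses in this model, and no earlier hardness result for its approximate equilibria.

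### 1.3 New results

Fix $0<\varepsilon<1$. Hardness statements refer to sufficiently large $n$.

**Theorem A (best responses).**

1. An $\frac12 n|V|$-best response can be computed in polynomial time. Computing an $\frac17 n|V|$-best response is NP-hard, even in symmetric acyclic games with unit capacities. So is computing an $n^c$-best response, for every constant $c$.
2. If all delays are positive, an $\frac{n+1}2$-best response can be computed in polynomial time. Computing an $(\frac n2-n^\varepsilon)$-best response is NP-hard, even in symmetric unit games.

**Theorem B (equilibria).**

1. Every game has an $n$-equilibrium, computable in polynomial time. It is $\Sigma_2^P$-hard to distinguish games with a PNE from games with no $(n-n^\varepsilon)$-equilibrium. For every $n\ge34$, some $n$-agent game has no $\alpha$-equilibrium for any $\alpha<n-32$.
2. Every game with positive delays has an $\frac{n+1}2$-equilibrium, computable in polynomial time. It is $\Sigma_2^P$-hard to distinguish unit games with a PNE from unit games with no $n^{1-\varepsilon}$-equilibrium. For some constant $\gamma>0$ and all large $n$, some $n$-agent unit game has no $\gamma n$-equilibrium.

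All lower bounds in Theorem B hold for acyclic games with unit capacities in which only two agents have more than one path.

| Problem | Delays | Hard at factor | Polynomial time at factor |
|---|---|---|---|
| Best response | $\ge0$ | $n\lvert V\rvert/7$ | $n\lvert V\rvert/2$ |
| Best response | $\ge1$ | $n/2-n^\varepsilon$ | $(n+1)/2$ |
| Equilibrium | $\ge0$ | $n-n^\varepsilon$ | $n$ |
| Equilibrium | $\ge1$ | $n^{1-\varepsilon}$ | $(n+1)/2$ |

**Ideas and credit.** Ismaili's "backfire" and "loosener" gadgets [4, 5] let an agent send a signal through other agents, while a filter stops it from following the signal. We use this idea. Switching on a matching-pennies game by a formula is also known, from [4] and from Boolean games [1]. Lemma 1 is a variant of the bounds for greedy packet scheduling in [2, 6]. We prove it in full because we need zero delays and general capacities.

The lower bounds have two new ingredients. The first is a gadget that evaluates an entire CNF formula in one time step. The second is an amplifier in which the same agents delay a late agent again and again.

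## 2. Algorithms

**Lemma 1.** Fix a profile and a subpath $Q=e_1,\dots,e_L$ of $\pi_i$. Suppose that whenever an agent enters $e_j$ and, at a strictly later time, enters $e_{j'}$ with $j'>j$, its path contains $e_j,e_{j+1},\dots,e_{j'}$. Then the total waiting time $W$ of $i$ on $Q$ is at most $n-1$.

*Proof.* Let $\tau_1$ be the arrival time of $i$ at $e_1$, and put $\tau_{j+1}=\tau_j+d_{e_j}$. Call time $\tau_j+\ell$ *level $\ell$* of $e_j$. An agent going from $e_j$ to $e_{j+1}$ arrives at $e_{j+1}$ at the level at which it entered $e_j$. Agent $i$ arrives at $e_1$ at level 0 and enters $e_L$ at level $W$.

Call $(j,\ell)$ *busy* if some agent enters $e_j$ at level $\ell$. By (1), an edge is never idle while an agent waits for it. Therefore:

> (∗) If an agent arrives at $e_j$ at level at most $\ell$ and enters it at level at least $\ell$, then $(j,\ell)$ is busy.

For $0\le\ell\le W$, let $\iota(\ell)$ be the least $j$ such that $i$ enters $e_j$ at level at least $\ell$. The function $\iota$ is nondecreasing, and $(\iota(\ell),\ell)$ is busy by (∗).

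Put $j_{W+1}=L$. For $\ell=W,\dots,0$, let $j_\ell$ be the largest $j\le j_{\ell+1}$ for which $(j,\ell)$ is busy. By downward induction, $j_\ell$ exists and $j_\ell\ge\iota(\ell)$. Choose an agent $y_\ell$ that enters $e_{j_\ell}$ at level $\ell$. We show that $y_0,\dots,y_W$ are distinct, which gives $W+1\le n$.

Suppose $y_\ell=y_{\ell'}=y$ with $\ell<\ell'$. Since $j_\ell\le j_{\ell'}$, agent $y$ enters $e_{j_{\ell'}}$ strictly later than $e_{j_\ell}$. Hence $j_\ell<j_{\ell'}$, and by hypothesis $y$ follows $Q$ between these edges.

Let $\ell\le m<\ell'$, and suppose $y$ enters $e_{j_m}$ at level at most $m$. No pair $(j,m)$ with $j_m<j\le j_{m+1}$ is busy. So by (∗), $y$ also enters $e_{j_{m+1}}$ at level at most $m$. By induction from $m=\ell$, agent $y$ enters $e_{j_{\ell'}}$ at level at most $\ell'-1$. This is a contradiction. ∎

The hypothesis always holds when $L\le2$. Splitting a path into blocks of at most two edges gives the following.

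**Corollary 2.** In any profile, an agent waits at most $\lceil L/2\rceil(n-1)$ steps in total on any $L$ consecutive edges of its path.

### 2.1 Arbitrary delays

Call an edge $e$ *free for $i$* if $d_e=0$ and fewer than $c_e$ agents of higher priority arrive at $e$ at time 0. These arrivals are processed before any arrival of $i$ or of a lower-priority agent. So the set of free edges depends only on the paths of the higher-priority agents. A path of $i$ has cost 0 if and only if all its edges are free. Thus we can find a path of cost 0 in polynomial time if there is one.

Let $D_i$ be the distance from $s_i$ to $t_i$ with respect to the delays. If $i$ has no path of cost 0, each of its paths costs at least $\max\{D_i,1\}$.

**Upper bound in A(1).** Output a path of cost 0 if there is one, and a shortest path otherwise. A shortest path has at most $|V|-1$ edges. By Corollary 2, it costs at most

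$$D_i+\tfrac12|V|(n-1)\le\tfrac12n|V|\max\{D_i,1\}.\qquad∎$$

**Upper bound in B(1).** Number the edges $1,2,\dots$, and give the $r$-th edge $e$ the weight $d_e+2^{-r}$. Distinct edge sets have distinct weights, so minimum-weight paths are unique. Call them *canonical*. They are shortest with respect to the delays, and their subpaths are canonical.

Process the agents by decreasing priority. Give an agent a path of cost 0 if it has one, and its canonical path otherwise. Agents of the first kind have cost 0 in the final profile.

Let $i$ be of the second kind. Any agent that enters two edges at different times has positive cost, so it uses a canonical path. If it enters two edges of $\pi_i$ in their order along $\pi_i$, uniqueness forces it to follow $\pi_i$ between them. So Lemma 1 applies to all of $\pi_i$, and

$$C_i(\pi)\le D_i+n-1\le n\max\{D_i,1\}.$$

Since $i$ has no path of cost 0, it plays an $n$-best response. ∎

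### 2.2 Positive delays

**Upper bounds in A(2) and B(2).** When delays are positive, the only arrivals at time 0 are at first edges. So if $i$ starts with $e$, it waits there exactly $w_e=\lfloor m_e/c_e\rfloor$ steps, where $m_e$ counts the higher-priority agents that start with $e$.

For a path $P$ of $i$ with first edge $e$, put
$$\Lambda(P)=w_e+\sum_{e'\in P}d_{e'}.$$
This is a lower bound on the cost of $P$. A shortest-path computation finds a path $P^*$ minimizing $\Lambda$.

Let $P^*$ have $L$ edges, so that $L\le\Lambda(P^*)$. By Corollary 2, applied to its last $L-1$ edges, $P^*$ costs at most
$$\Lambda(P^*)+\Big\lceil\frac{L-1}2\Big\rceil(n-1)\le\frac{n+1}2\,\Lambda(P^*).$$

So $P^*$ is an $\frac{n+1}2$-best response, whatever the lower-priority agents do. Choosing such paths by decreasing priority gives an $\frac{n+1}2$-equilibrium. ∎

## 3. Evaluating formulas in one time step

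### 3.1 The core

The *core* has one or two distinguished agents, called *players*. Player $j$ has a nonempty set $X_j$ of Boolean variables, and these sets are disjoint. Player $j$ also has a CNF formula $\Phi_j$, with nonempty clauses, over all the variables. All capacities are 1. All delays are 0 unless stated otherwise.

**Tracks.** Player $j$ has a *track* from its source $s_j$ to a vertex $\omega$, which is its sink for now. The tracks share only $\omega$. A track consists of the following pieces in series.

1. The *variable part*. For each $z\in X_j$, there are two internally disjoint paths with common ends, called the *branches* of the literals $z$ and $\bar z$.
2. One *clock edge*, of delay 1.
3. The *clause part*. For each clause of $\Phi_j$, there are internally disjoint two-edge paths with common ends, one for each literal occurrence in the clause. The second edge of such a path is the *gate* of the occurrence.
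4. An edge to $\omega$.

An occurrence of a literal $\lambda$ in $\Phi_j$ is *own* if its variable is in $X_j$, and *foreign* otherwise. Each occurrence has a private *trigger* edge. For an own occurrence, it lies on the branch of $\lambda$. For a foreign occurrence, it lies on the branch of $\bar\lambda$, in the other player's track.

A branch carrying $b$ triggers has $2b+2$ edges, and its triggers are the edges numbered $2,4,\dots,2b$. Thus triggers are vertex-disjoint and avoid the ends of branches.

**Links.** For each occurrence, with trigger $(p,p')$ and gate $(r,r')$, add three vertices $q_0,q_1,q_2$ and four edges joining $p'$ to $r$:

$$p\xrightarrow{\text{trigger}}p'\longrightarrow q_0\xrightarrow{\text{relay}}q_1\xrightarrow{\text{filter}}q_2\longrightarrow r\xrightarrow{\text{gate}}r'.$$

Also add four *helpers* $a,g,f,h$. Each has a private source, whose only edge is an *entry edge* to the first vertex listed below.

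| Helper | Delay of entry edge | Rest of its route |
|---|---|---|
| $a$ | 0 | $q_0,q_1$ |
| $g$ | 1 | $q_0,q_1,q_2$ |
| $f$ | 1 | $q_1,q_2$ |
| $h$ | 0 | $p,p',q_0,q_1$ |

The *guard* is $f$ for an own occurrence and $g$ for a foreign one. The guard's route continues from $q_2$ through $r$ to $r'$. Each helper's sink is the end of its route. The priorities are

$$\text{all }a\ \succ\ \text{all }g\ \succ\ \text{all }f\ \succ\ \text{players}\ \succ\ \text{all }h,$$

in any order within a class.

The core has polynomial size. It is acyclic because links lead from variable parts to clause parts. For the same reason, a player cannot reach the other player's variable part.

Each helper's route is its only path. For $a,g,f$, every vertex of the route before the sink has out-degree 1. Helper $h$ has a choice only at $p'$, and it cannot reach $q_1$ if it stays on the branch.

**The rooted core.** For symmetric games we use a variant of the one-player core. Add a vertex $s$ with a zero-delay edge to every source, and let all agents start at $s$. Each helper is *assigned* the path through its former source and along its route. The player may choose any path from $s$ to $\omega$, including one through a helper's former source.

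### 3.2 Analysis

The next two lemmas concern the two-player core and the rooted core. Helpers follow their routes, and players use arbitrary paths to $\omega$.

**Lemma 3.** Fix an occurrence.

(a) A player that uses its filter enters the filter at time at least 2.

(b) Suppose no player uses its filter. If a player uses its trigger, then $g$ enters the filter at time 1 and $f$ at time 2. Otherwise $f$ enters at time 1 and $g$ at time 2. In both cases, the guard arrives at the gate at the time it enters the filter.

*Proof.* Helpers $a,g,f$ outrank the players. So in every profile, $a$ enters the relay at time 0, $g$ arrives at the relay at time 1, and $f$ arrives at the filter at time 1.

(a) The player comes either over the relay, where it is behind $a$, or over the entry edge of $f$, which has delay 1. So it arrives at the filter at time at least 1. It is then behind $f$, which enters at time at least 1.

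(b) No player visits $q_0$, since it would have to continue through the filter.

Suppose a player uses the trigger. Up to and including the trigger, it uses only zero-delay edges whose other users are helpers of type $h$. So it enters the trigger at time 0, and $h$ enters it at time at least 1. Hence $h$ is behind $g$ at the relay, and $g$ enters the relay at time 1. Now $g$ and $f$ both arrive at the filter at time 1, and they enter at times 1 and 2 respectively.

Suppose no player uses the trigger. Then $h$ shares no edge before the relay and arrives there at time 0. Helpers $a,h,g$ enter the relay at times $0,1,2$. So $f$ enters the filter at time 1 and $g$ at time 2.

Finally, the guard is the only user of $(q_2,r)$. ∎

In the situation of (b), call the gate *closed* if the guard arrives at time 1, and *open* if it arrives at time 2. By the choice of guards:

> (G) If no player uses the filter, an own gate is open exactly when a player uses its trigger. A foreign gate is open exactly when no player uses its trigger.

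Every path of a player to $\omega$ contains a clock edge or a filter. So no player reaches $\omega$ before time 1. A player is **on time** if it reaches $\omega$ at time 1, and **late** otherwise.

Let $\sigma_j$ be an assignment of $X_j$. A path of player $j$ is *compatible* with $\sigma_j$ if every trigger it uses lies on the branch of a literal true under $\sigma_j$. Every path is compatible with some assignment, because no path meets the interiors of both branches of a variable.

A *$\sigma_j$-path* is a path from $s_j$ to $\omega$ inside the track that takes the branches of the true literals. In the rooted core it is preceded by the edge $(s,s_1)$.

**Lemma 4.**

(a) Let $\sigma$ be an assignment of all variables that satisfies $\Phi_j$. Suppose the other player, if there is one, uses a path compatible with its part of $\sigma$. Then player $j$ has a $\sigma_j$-path on which it is on time.

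(b) In the two-player core, an on-time player stays inside its track. If the players use a $\sigma_1$-path and a $\sigma_2$-path and player $j$ is on time, then $(\sigma_1,\sigma_2)$ satisfies $\Phi_j$.

(c) In the rooted core, if the player is on time, then $\Phi_1$ is satisfiable.

*Proof.* (a) Take a $\sigma_j$-path that uses the gate of a true literal $\lambda$ in every clause. Player $j$ uses no filter. The other player can reach a filter only through the corresponding trigger.

If the chosen occurrence is own, its trigger is used by $j$ and is unreachable for the other player. If it is foreign, its trigger lies on the branch of $\bar\lambda$ and is used by no player. In both cases no player uses its filter, and the gate is open by (G).

Player $j$ crosses its variable part at time 0 and reaches its clause part at time 1. The guards of its chosen gates arrive at time 2. The other player can get into this clause part only through a filter, hence at time at least 2. So $j$ never waits.

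(b), (c) By Lemma 3(a), an on-time player uses no filter. In the two-player core it therefore stays inside its track. In the rooted core it joins the variable part, either at $s_1$ or through the entry edge of some $h$, and stays inside the track from then on.

In both cases it crosses the clock edge and enters one gate of every clause at time 1. None of these gates is closed, because guards outrank players.

Under the hypotheses of either (b) or (c), no player uses any filter, so (G) applies to all gates. In (b), it says that the open gates are exactly those of true literals. In (c), it says that the player used the trigger of each gate it crossed. Any assignment compatible with its path therefore satisfies $\Phi_1$. ∎

### 3.3 Removing zero delays

**Lemma 5 (stretching).** Consider an acyclic game with unit capacities in which every agent's source has in-degree 0. Let $\psi(v)$ be the largest number of edges on a path ending at $v$. Replace each edge $e=(u,v)$ by a path of $d_e+\psi(v)-\psi(u)\ge1$ edges of capacity and delay 1.

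The result is a unit game whose profiles correspond bijectively to the original ones. An agent that reached $v$ at time $\tau$ now reaches it at time $\tau+\psi(v)$.

*Proof.* Use induction along a topological order, noting that $\psi=0$ at sources. All arrivals at $e=(u,v)$ are shifted by $\psi(u)$. So their order is unchanged, and by (1) the entering times at the first edge of the new path are shifted by $\psi(u)$. These times are distinct, so nobody waits on the rest of that path. The shift at $v$ is therefore $\psi(v)$. ∎

## 4. Lower bounds for equilibria

We reduce from the following $\Sigma_2^P$-complete problem [9]. Given a 3-CNF formula $\varphi(Y,Z)$, is there an assignment of $Y$ under which $\varphi$ is unsatisfiable?

**Construction.** Take new variables $y_0,z_0$. Build the two-player core with $X_1=Z\cup\{z_0\}$, $X_2=Y\cup\{y_0\}$ and

$$\Phi_1=\varphi\wedge(y_0\vee z_0)\wedge(\bar y_0\vee\bar z_0),\qquad \Phi_2=(y_0\vee\bar z_0)\wedge(\bar y_0\vee z_0).$$

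Thus $\Phi_1$ requires $y_0\ne z_0$, and $\Phi_2$ says $y_0=z_0$. Let $n_0$ be the number of agents in the core.

Add an edge $(\omega,t)$ of delay 0, and make $t$ the sink of both players. Add $K$ *blockers* of highest priority with sink $t$. Each has a private source joined to $\omega$ by an edge of delay 2. All capacities are 1. The game has $n=n_0+K$ agents, and only the two players have more than one path. The schedule inside the core is unchanged.

Since $\Phi_1\wedge\Phi_2$ is unsatisfiable, Lemma 4(b) shows that at most one player is on time in any profile. An on-time player is therefore first at $(\omega,t)$, while a late player is behind all blockers. Hence

$$\text{an on-time player pays }1,\qquad\text{a late player pays at least }K+2.\tag{2}$$

**Yes-instances have a PNE if $K\ge n_0$.** Let $\sigma_2$ make $\varphi$ unsatisfiable and set $y_0$ true. Let $\sigma_1$ set all of $X_1$ true. Give player 1 any $\sigma_1$-path. By Lemma 4(a), player 2 has an on-time $\sigma_2$-path, and we give it that path. It pays 1, which is optimal.

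Against this path, player 1 is late whatever it does, by Lemma 4(b). So each of its paths costs at least $K+2$.

On its present path, player 1 waits before $\omega$ only at gates. It waits at most one step at each, because the guard is the only other user. There are at most $n_0\le K$ clauses, so it reaches $\omega$ by time $K+1$. Player 2 enters $(\omega,t)$ at time 1, the blockers at times $2,\dots,K+1$, and player 1 at time $K+2$. So player 1 also plays a best response.

**No-instances have no $\alpha$-equilibrium with $\alpha<K+2$.** Take any profile. Some player $j$ is late. Choose an assignment compatible with the other player's path. It extends to an assignment satisfying $\Phi_j$:

- If $j=2$, set $y_0=z_0$.
- If $j=1$, set $z_0\neq y_0$ and choose values for $Z$ that satisfy $\varphi$. These exist in a no-instance.

By Lemma 4(a), player $j$ can deviate and be on time. By (2), its cost falls from at least $K+2$ to 1.

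**Lower bounds in B(1).** Take $K=n_0^{\lceil1/\varepsilon\rceil}$. The reduction is polynomial. We have $n_0\le n^\varepsilon$, so $n-n^\varepsilon\le K<K+2$. This proves the hardness statement.

For the nonexistence statement, take $Y=Z=\emptyset$ and let $\varphi$ be the empty conjunction. This is a no-instance with 8 literal occurrences, so $n_0=2+4\cdot8=34$. For any $K\ge0$ we get $K+2=n-32$. ∎

**Lower bounds in B(2).** Apply Lemma 5 to the game. The number $T=\psi(t)$ is polynomial in the size of $\varphi$ and does not depend on $K$. Every cost of a player increases by exactly $T$.

So yes-instances still have a PNE. In a no-instance, in every profile, some player can improve by a factor of at least
$$\frac{K+2+T}{1+T}>\frac K{T+1}.$$

Take $K=\max\{n_0,2T+2\}^{\lceil1/\varepsilon\rceil}$. Then $n\le2K$ and $n^\varepsilon\ge2T+2$, so $n^{1-\varepsilon}\le K/(T+1)$. This proves the hardness statement. For the fixed no-instance above, $T$ is a constant and $K=n-34$ is arbitrary. This gives the bound $\gamma n$. ∎

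**Corollary 6.** Let $\alpha(n)\ge1$ be a rational-valued function, computable in time polynomial in $n$, with $\alpha(n)\le n-n^\varepsilon$ for all large $n$. Deciding whether a game has an $\alpha(n)$-equilibrium is $\Sigma_2^P$-complete. Deciding whether a given profile is one is coNP-complete.

*Proof.* Membership holds because costs are computable in polynomial time. The first hardness claim follows from Theorem B(1).

For the second, take $Y=\emptyset$. The profile described for yes-instances can then be built in polynomial time for any $\varphi$. It is a PNE if $\varphi$ is unsatisfiable. Otherwise the game has no $\alpha(n)$-equilibrium. ∎

The case $\alpha\equiv1$ recovers Theorems 6 and 7 of [4].

## 5. Lower bounds for best responses

We reduce from 3SAT. Given $\varphi$, build the rooted core with $\Phi_1=\varphi$. Let it have $n_0$ agents and $\nu_0$ vertices. A parameter $\delta\in\{0,1\}$ selects one of two versions.

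- For $\delta=0$, keep the rooted core and put $T=0$.
- For $\delta=1$, stretch it by Lemma 5 and put $T=\psi(\omega)$.

By Lemmas 4 and 5, the player can reach $\omega$ at time $T+1$ if $\varphi$ is satisfiable. Otherwise every path through the core reaches $\omega$ at time at least $T+2$.

### 5.1 The amplifier

Take positive integers $L,\rho,m$. Put $k=\rho m$ and
$$\theta_i=T+2+i\,(k-m+2\delta)\qquad(0\le i\le L).$$
All new edges have capacity 1.

**Stages.** Put $u_0=\omega$. For $0\le i<L$, add vertices $v_i,u_{i+1}$ and a *bottleneck* edge $(u_i,v_i)$ of delay $\delta$. Add internally disjoint paths $R_{i,0},\dots,R_{i,\rho-1}$ from $v_i$ to $u_{i+1}$, where $R_{i,b}$ has total delay $\delta+bm$.

The path $R_{i,0}$ is a single edge. For $b\ge1$, the path $R_{i,b}$ consists of unit-delay edges if $\delta=1$, and of two edges with delays $bm$ and 0 if $\delta=0$. The common sink of all agents is $t=u_L$.

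**Exits.** From every vertex where a helper's route ends, add an *exit path* to $t$ of total delay $\theta_L$. It is a single edge if $\delta=0$, and it consists of unit-delay edges if $\delta=1$. Extend each helper's assigned path by its exit path.

**Convoy.** Add $k$ *convoy agents* of highest priority, with source $s$. Each has a private *feeder path* of $T+2$ unit-delay edges from $s$ to $\omega$, and then passes through all stages.

We define the convoy's paths inductively, in the absence of the player. The invariant is that the convoy enters bottleneck $i$ at the times
$$\theta_i,\ \theta_i+1,\ \dots,\ \theta_i+k-1.$$
This holds for $i=0$, since all convoy agents reach $u_0$ at time $\theta_0$.

Consider the agent entering bottleneck $i$ at time $\theta_i+bm+j$, where $0\le b<\rho$ and $0\le j<m$. Assign it the path $R_{i,\rho-1-b}$. The agents reach $v_i$ at distinct times, so none waits on these paths. This agent reaches $u_{i+1}$ at time
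$$\theta_i+bm+j+2\delta+(\rho-1-b)m=\theta_{i+1}+j.$$
So exactly $\rho$ agents reach $u_{i+1}$ at each of the times $\theta_{i+1},\dots,\theta_{i+1}+m-1$. By (1), they enter the next bottleneck at $k$ consecutive times starting at $\theta_{i+1}$, as required.

The resulting game is symmetric and acyclic, with $n=n_0+k$ agents. For $\delta=1$ it is a unit game. The paths of all agents except the player are now fixed. If the player goes through the core to $\omega$, the schedule in the core is the one analysed above.

**Lemma 7.** If $\varphi$ is satisfiable, the player has a path of cost $T+1+2\delta L$. Otherwise every path of the player costs more than $L(k-m+2\delta)$.

*Proof.* Suppose $\varphi$ is satisfiable. The player reaches $\omega$ at time $T+1$ and takes $R_{i,0}$ in every stage. It starts the stages one step before the convoy and follows a shortest path. So it arrives at each of these edges strictly before any convoy agent can, and it never waits.

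Suppose $\varphi$ is unsatisfiable. A path using an exit costs at least $\theta_L$. Any other path reaches $\omega$ through the core or along a feeder, at time at least $T+2=\theta_0$. On a feeder, the player is behind that feeder's convoy agent and does not delay it. So the player is behind the whole convoy at bottleneck 0.

Assume that the convoy arrives at bottleneck $i$ on its schedule, with the player behind all of it. Then the player enters the bottleneck at time at least $\theta_i+k$. On every later edge of this stage, it arrives strictly after the convoy agents using that edge. So the convoy keeps its schedule.

The player reaches $u_{i+1}$ at time at least
$$\theta_i+k+2\delta=\theta_{i+1}+m,$$
strictly after the whole convoy. By induction, its cost is at least $\theta_L>L(k-m+2\delta)$. ∎

Costs are computable in polynomial time. So if the parameters are polynomially bounded, computing an $\alpha$-best response decides 3SAT whenever

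$$\alpha\le\frac{L(k-m+2\delta)}{T+1+2\delta L}.\tag{3}$$

### 5.2 Choosing the parameters

**Lower bound in A(2).** Take $\delta=1$, $m=1$, $\rho=k=n_0^{\lceil1/\varepsilon\rceil}$ and $L=k(T+1)$. The right side of (3) is
$$\frac{k(k+1)}{2k+1}>\frac k2=\frac{n-n_0}2\ge\frac n2-n^\varepsilon.\qquad∎$$

**Lower bounds in A(1).** Take $\delta=0$, $\rho=2$ and $m=10n_0$, so that $k=20n_0$. Take any polynomially bounded $L\ge7(\nu_0+k)$. The right side of (3) is $kL/2$.

Each feeder adds one vertex and each stage adds three. Hence
$$n=\tfrac{21}{20}k,\qquad |V|=\nu_0+k+3L\le\tfrac{22}7L,$$
and therefore
$$\tfrac17n|V|\le\tfrac{33}{70}kL<\tfrac12kL.$$
Since $n$ does not depend on $L$, we may also take $L\ge n^c$. This gives the factor $n^c$. ∎

This completes the proofs of Theorems A and B.

## 6. Remarks

**Few vertices.** For $\delta=0$, the feeders can be replaced by one edge $(s,\omega)$ of capacity $k$ and delay 2. Then $|V|=\nu_0+3L$, and we may choose an even $k\ge20n_0$ and $L\ge7\nu_0$ independently. So the factor $n|V|/7$ remains hard when $n$ exceeds any fixed power of $|V|$. This includes hardness within every polynomial in $|V|$.

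**Parallel edges.** If parallel edges are allowed, the constant $\frac12$ in A(1) is optimal. Section 2 applies unchanged. In Section 5, take $\delta=0$, $m=1$ and $\rho=k$, and make each $R_{i,b}$ a single edge. Then $|V|=\nu_0+k+2L$, and the bound in (3) is $L(k-1)$. This exceeds $(\frac12-\varepsilon)n|V|$ once $k/n_0$ and $L/(\nu_0+k)$ are large enough constants.

**What remains open.** Without parallel edges, we locate the optimal constant in A(1) only between $\frac17$ and $\frac12$. For equilibria with positive delays, the exponent in B(2) is optimal, but we do not determine the complexity for factors of order $n^{1-o(1)}$ below $\frac{n+1}2$.
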